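\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{subsection}

\newcommand{\bC}{\mathbb{C}}\newcommand{\bR}{\mathbb{R}}\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}\newcommand{\bN}{\mathbb{N}}\newcommand{\bS}{\mathbb{S}}
\newcommand{\bF}{\mathbb{F}}\newcommand{\bE}{\mathbb{E}}\newcommand{\bk}{\mathbf{k}}
\newcommand{\cC}{\mathcal{C}}\newcommand{\cD}{\mathcal{D}}\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}\newcommand{\cU}{\mathcal{U}}\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}\newcommand{\cB}{\mathcal{B}}
\newcommand{\fc}{\mathfrak{c}}\newcommand{\ft}{\mathfrak{t}}\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fL}{\mathfrak{L}}\newcommand{\fT}{\mathfrak{T}}\newcommand{\fW}{\mathfrak{W}}
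\newcommand{\sfm}{\mathsf{m}}\newcommand{\sfR}{\mathsf{R}}
\newcommand{\Hom}{\operatorname{Hom}}\newcommand{\End}{\operatorname{End}}
\newcommand{\Perf}{\operatorname{Perf}}\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\Spec}{\operatorname{Spec}}\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Sh}{\operatorname{Sh}}\newcommand{\res}{\operatorname{res}}
\newcommand{\Core}{\operatorname{Core}}\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\ms}{\operatorname{SS}}\newcommand{\mush}{\mu\mathrm{sh}}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\git}{/\!/}

\begin{document}

\title[HMS for the universal centralizers over $\bZ$ and $\bS$]{Homological Mirror Symmetry for the universal centralizers over the integers and the sphere spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jin proved homological mirror symmetry, with complex coefficients, for the universal centralizer $J_G$ of a complex reductive group $G$. We remove the restriction on the coefficients. The wrapped Fukaya category of $J_G$ over $\bZ$ is the category of perfect complexes on an integral model of Jin's mirror. The category of microsheaves of spectra on the skeleton of $J_G$ is the category of graded modules over the spherical monoid ring of dominant coweights. Over $\bZ$, restriction to the open Bruhat cell can be made symmetric monoidal. We show that over the sphere this is impossible for every simple adjoint group other than $PGL_2$.
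\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and main results}
Let $G$ be a connected complex reductive group, with maximal torus $T$, Weyl group $W$ and cocharacter lattice $\Lambda=X_*(T)$. The \emph{universal centralizer} is the group scheme
\[
\chi: J_G\longrightarrow \fc=\ft^*\git W
\]
whose fibers are the centralizers in $G$ of regular elements of the Lie algebra. It is holomorphic symplectic, $\chi$ is a Lagrangian fibration, and there is a dense open Bruhat cell $T^*T\subset J_G$. Jin \cite{J1,J2} made $J_G$ into a Weinstein sector and computed its wrapped Fukaya category over $\bC$.

We describe the mirror in a form that makes sense over $\bZ$. Let $\Gamma$ be the center of the derived group $G^{\mathrm{der}}$, and put $\bar G=G/\Gamma=G_{\mathrm{ad}}\times G/G^{\mathrm{der}}$. Let $\bar\Lambda$ be the cocharacter lattice of $\bar G$, and $\bar\Lambda^+$ its monoid of dominant elements. Since $\bar\Lambda/\Lambda=\Gamma$, the ring $\bZ[\bar\Lambda]^W$ is $\Gamma$-graded. Set
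\[
\cX_G=\big[\Spec \bZ[\bar\Lambda]^W\big/\Spec\bZ[\Gamma]\big].
\]
The dual torus $T^\vee=\Spec\bZ[\Lambda]$ maps to $\cX_G$. If $G$ has connected center, then $\cX_G=T^\vee\git W$. We write $\cW(J_G;k)$ for the wrapped Fukaya category with coefficients in $k$, completed under cones and summands.

\begin{thm}[Jin]\label{thm: Jin}
There is an equivalence $\cW(J_G;\bC)\simeq\Coh(\cX_{G,\bC})$.
\end{thm}

The adjoint case is the main theorem of \cite{J1}, and the general case is proved in \cite{J2}. The argument uses that the coefficients form an uncountable field \cite[\S6.3]{J1}. Our first result holds for all coefficients, with no prime excluded.

\begin{thm}\label{thm: Z}
For every connected complex reductive group $G$ and every commutative ring $k$, there is an equivalence
\[
\cW(J_G;k)\simeq\Perf(\cX_{G,k}).
\]
It sends the unit section of $J_G$ to the structure sheaf, and identifies restriction to the open Bruhat cell with pullback along $T^\vee_k\to\cX_{G,k}$.
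\end{thm}

The fibers of $\chi$ polarize $J_G$. The construction of Nadler and Shende \cite{NS} therefore gives a category $\mush(J_G;\bS)$ of microsheaves of spectra on the skeleton. In view of \cite{GPS3}, its compact objects are a model for the wrapped Fukaya category over the sphere spectrum $\bS$.

\begin{thm}\label{thm: S}
For every connected complex reductive group $G$, there is an equivalence
\[
\mush(J_G;\bS)\simeq\Mod^{\Gamma}\big(\bS[\bar\Lambda^+]\big)
\]
with the category of $\Gamma$-graded modules over the monoid ring $\bS[\bar\Lambda^+]$. In particular, if $G$ is adjoint of rank $n$, the mirror is the flat affine space $\Spec\bS[\bN^n]$.
\end{thm}

The statement for any commutative ring spectrum follows by extension of scalars.

In \cite[\S1.3]{J1} it is proposed that restriction functors to subsectors should be symmetric monoidal. For the open cell over $\bZ$, Theorem \ref{thm: Z} provides such a structure, by transport from the mirror. Over the sphere there is an obstruction at the prime $2$.

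\begin{thm}\label{thm: monoidal}
Let $G$ be simple and adjoint. Then $\mush(J_G;\bS)$ has a symmetric monoidal structure, exact in each variable, for which restriction to the open cell
\[
\res:\mush(J_G;\bS)\longrightarrow\big(\Mod(\bS[\Lambda]),\otimes_{\bS[\Lambda]}\big)
\]
is symmetric monoidal, if and only if $G=PGL_2$.
\end{thm}

\subsection{Example of $G=SL_2(\bC)$ and idea of proof}

\subsubsection{Example of $G=SL_2(\bC)$}
Here $\bar\Lambda^+=\bN$ and $\Gamma=\bZ/2$. Theorem \ref{thm: S} says that a microsheaf is a pair of spectra with a map in each direction, subject to no relation. The two spectra are the microstalks along the two components of $\chi^{-1}(0)$. The integral mirror is $[\mathbb A^1/\mu_2]$. In characteristic $2$ it matters that the group is $\mu_2$: coherent sheaves equivariant for the constant group $\bZ/2$ would have unbounded Ext groups.

\subsubsection{Idea of proof}
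Suppose that $G$ is adjoint, and let $A$ be the endomorphism ring of the generator given by the unit section. As in \cite{J1}, we study the bimodule of morphisms from a cotangent fiber of the open cell to this generator. Testing it against the universal local system on the compact torus shows that it is free of rank one over the group ring of $\Lambda$. It is also free of rank $|W|$ over $A$, and faithful flatness gives $\pi_0A=\bZ[\Lambda]^W$.

Two more steps are needed over the sphere. First, homology does not determine a spectrum that is not known to be bounded below, so we cannot simply appeal to the comparison with Floer theory over $\bZ$. We build the relevant mapping spectra out of cells indexed by Lagrangian intersections. Second, the ring spectrum $A$ might be a nontrivial deformation of $\bS[\bN^n]$. The map $A\to\bS[\Lambda]$ detects all the obstruction classes, and their images vanish because a torus is stably a wedge of spheres.

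\subsection{Related works and future directions}
All the symplectic geometry of $J_G$ that we use is due to Jin \cite{J1}, and so is the idea of computing $A$ through the open cell. Jin and Yun \cite{JY} used Theorem \ref{thm: Jin} to prove mirror symmetry for affine Toda systems, again over $\bC$. Their introduction surveys the $D$-module and $\ell$-adic analogues of Theorem \ref{thm: Jin}.

Our sheaf argument combines the antimicrolocalization of Nadler and Shende \cite{NS} with Kuo's description of adjoint functors by wrapping \cite{Kuo}. It is modeled on the reduction to cotangent bundles in \cite{GPS3}.

Theorem \ref{thm: monoidal} bears on the question of Carmeli, Nikolaus and Yuan \cite{CNY} of which $\delta$-rings, and which maps between them, lift to the sphere. The obstruction coming from the existence of $\delta$-structures \cite{CNY,Sz} vanishes here, since $\bZ[\Lambda]^W\subset\bZ[\Lambda]$ is a map of $\lambda$-rings. In rank one $\bZ[\Lambda]^W$ is the Chebyshev $\lambda$-ring, which is also discussed in \cite[\S6]{Wa}.

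We do not compare Theorem \ref{thm: S} with a Floer-theoretic category over $\bS$. Nor do we construct the monoidal structure over $\bZ$ geometrically from the group law of $J_G$. It would be interesting to use Theorem \ref{thm: Z} to make \cite{JY} integral.

\subsection{Organization}
Section \ref{sec: geometry} recalls the geometry of $J_G$. In Section \ref{sec: HMS} we state two main propositions and deduce Theorems \ref{thm: Z} and \ref{thm: S} from them. Section \ref{sec: sheaves} develops the sheaf theory, and Section \ref{sec: proofs} proves the main propositions. Theorem \ref{thm: monoidal} is proved in Section \ref{sec: monoidal}.

\section{The Weinstein sector $J_G$ and a wrapping Hamiltonian}\label{sec: geometry}

In this section we collect the facts from \cite{J1} that we need. None of them involves coefficients. Unless stated otherwise, $G$ is adjoint of rank $n\geq1$. We write $J=J_G$, $\Sigma$ for the unit (Kostant) section of $\chi$, and $T_c\subset T$ for the compact torus. The Liouville form is $\vartheta$. The Liouville vector field $Z$ covers the weighted dilation of $\fc$.

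\subsection{The sector and its skeleton}

\begin{prop}[{\cite[Propositions 3.9--3.11 and \S5.4]{J1}}]\label{prop: sector}
\leavevmode
\begin{itemize}
\item[(i)] There is a Weinstein manifold $\fF$, with Morse--Bott handles allowed, such that $J-\Sigma\cong\fF\times\bC_{\Re z<0}$. The sector and its completion $X$ are obtained by enlarging the last factor to $\bC_{\Re z\leq0}$ and to $\bC$. The manifold $X$ is $\fF\times\bC$ with one critical handle attached, whose core is $\chi^{-1}(0)$ and whose cocore is $\Sigma$. The skeleton of the sector is
\begin{equation}\label{eq: skeleton}
\fL=\chi^{-1}(0)\sqcup\big(\Core(\fF)\times\bR_{\geq0}\big)\subset X.
\end{equation}
\item[(ii)] $\fF$ contains $T^*(T_c\times\Omega)$ with its standard Liouville form, where $\Omega$ is an open $(n-1)$-ball. The product of this set with $\bC_{\Re z<0}$ is a $T_c$-invariant open subset of the cell $T^*T$. It contains the interior of a subsector $\cB^\dagger$ that is deformation equivalent to $T^*(T_c\times D^n)$.
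\end{itemize}
\end{prop}

In particular $\fT=T_c\times\Omega\times\bR_{>0}$ is a smooth open subset of $\fL$.

Call an exact cylindrical Lagrangian $K\subset X$ \emph{admissible} if it is disjoint from $\fL$ at infinity and $\vartheta|_K=df_K$ with $f_K$ compactly supported. Let $\gamma\subset\bC_{\Re z<0}$ be an arc running close to the imaginary axis, and let $o\in\Omega$. The product $T_c\times T_o^*\Omega\times\gamma$ is modified in \cite[\S5.4.2]{J1} to an admissible Lagrangian in $\cB^\dagger$, which represents the conormal bundle of $T_c$. We call it a \emph{toric conormal}. Starting instead from a cotangent fiber of $T_c\times\Omega$, one gets a Lagrangian $F$ that represents a cotangent fiber of $\cB^\dagger$.

\subsection{Three intersection calculations}
If $U\subset\ft^*$ is a small ball of regular elements, then $J|_U\cong T\times U\subset T^*T_c\times T^*\bR^n$. We call this a \emph{regular chart}.

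\begin{prop}[Jin]\label{prop: intersections}
There is a smooth function $H\geq0$ on $\fc$, positive and homogeneous outside a compact set, whose Hamiltonian flow $K\mapsto K^s$ on $J$ is complete and gives cofinal wrappings. One can choose $H$, the fiber $F$, and toric conormals $L,L'$, modified by small compactly supported Hamiltonian isotopies, so that the following hold.
\begin{itemize}
\item[(i)] $F$ meets $\chi^{-1}(0)$ transversely in $|W|$ points, all of the same degree.
\item[(ii)] For $|s|\gg0$, $\Sigma^s\cap L$ is a single transverse point.
\item[(iii)] For $s\gg0$, $(L')^s\cap L$ is a disjoint union of tori $C_w$, $w\in W$. In a regular chart near $C_w$, the two Lagrangians are the products of the zero section of $T^*T_c$ with two transverse Lagrangians. The maps $\Lambda=\pi_1L'\leftarrow\pi_1C_w\to\pi_1L=\Lambda$ are isomorphisms, and their composite is $w$.
\end{itemize}
The intersections in \textup{(ii)} and \textup{(iii)} lie over a compact subset of $\fc$ independent of $s$.
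\end{prop}

These statements are established in \cite[\S\S6.2--6.3]{J1}: (i) in the proof of Proposition 5.2(i), (ii) in Step 3 of the proof of Proposition 5.6, and (iii) in the proof of Proposition 5.7.

We normalize $H$ as follows. Suppose the intersections lie in $\{H\leq a_0\}$. Replace $H$ by $g(H)$, where $\frac12\leq g'\leq1$, $g(a)=a+c$ for $a\leq a_0$, and $g(a)=a$ for large $a$. On each level set this only rescales time, by a factor in $[\frac12,1]$, so the intersections for $|s|\gg0$ do not change. For large $c$ we obtain
\begin{equation}\label{eq: normalize}
H\geq1\ \text{ on }J,\qquad ZH-H\leq-1\ \text{ at all the intersections in (ii) and (iii)}.
\end{equation}
The function $ZH-H$ is pulled back from $\fc$, so it is conserved by the flow. Hence, along each trajectory,
\begin{equation}\label{eq: primitive}
f_{K^s}=f_K+s(ZH-H).
\end{equation}

\subsection{The polarization}
The polarization $\cP=\ker d\chi\cong\chi^*T^*\fc$ is a trivial bundle. It gives a unitary framing of $TJ$, and hence of $TX$. We take all grading, orientation and Maslov data from it. As $\cP$ is holomorphic, the grading agrees with that of \cite{J1}. By a \emph{brane structure} on a Lagrangian we mean a homotopy from its tangent planes to $\cP$.

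\begin{lemma}\label{lemma: polarization}
\leavevmode
\begin{itemize}
\item[(i)] On $T^*T$, the framed polarization $\cP$ is homotopic to a $T_c$-invariant one.
\item[(ii)] Use \textup{(i)} to give $L$ and $L'$ invariant brane structures. Along $C_w$, the brane structures of $L$ and $(L')^s$ are homotopic to ones that are $T_c$-invariant in the regular chart.
\item[(iii)] After a small perturbation making them transverse, all intersection points of $\Sigma^s$ and $\Sigma$ have degree in $[0,2n]$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\xi$ range over a compact set of regular elements, and let $h\in T$ be far in the dominant direction. Near $hT_c\times\{\xi\}\subset T^*T$, the map $\chi$ is $C^1$-close to the projection. Moreover, a $C^1$-small isotopy makes the inclusion of this neighborhood into the regular chart around $\xi$ equivariant \cite[\S5.2.1]{J1}. Thus the framed polarization is close to an invariant one along these tori. They are deformation retracts of $T^*T$, which proves (i).

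Any two of these tori are joined by a family of such tori, since the regular locus is connected. So invariance in $T^*T$ and invariance in the regular chart agree along all of them. The regular charts over a given ball of $\fc$ differ by elements of $W$, and the flow of $H$ commutes with $T$ and preserves $\cP$. Both operations preserve invariance, which proves (ii).

Every $\Sigma^s$ is a section of $\chi$, so it stays transverse to $\cP$ throughout the isotopy. The degree of an intersection point is therefore the index of a quadratic form on $\bR^{2n}$. This proves (iii).
\end{proof}

\section{Homological mirror symmetry over $\bZ$ and $\bS$}\label{sec: HMS}

In this section we treat the two coefficient rings together. Let $\bk$ be $\bZ$ or $\bS$, and put $B=\bk[\Lambda]$ and $R=\bZ[\Lambda]$. Monomials are written $x^\lambda$. For a $\bk$-module $N$, write $H_*N=\pi_*(N\otimes_\bk\bZ)$.

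\subsection{Statement of main propositions}
In each case we have a presentable stable category $\cC$, an object $P\in\cC$, and an adjoint pair
\[
\iota:\Mod(B)\rightleftarrows\cC:\res.
\]
For $\bk=\bZ$, let $\cC$ be the ind-completion of $\cW(J;\bZ)$ and let $P=\Sigma$. The functor $\iota$ is induced by the inclusion of $\cB^\dagger$, using $\cW(\cB^\dagger;\bZ)\simeq\Perf(R)$ \cite{GPS1,GPS3}.

For $\bk=\bS$, let $\cC=\mush(J;\bS)$, and let $P$ corepresent the microstalk along $\chi^{-1}(0)$. The functor $\res$ is restriction to $\fT$. By Lemma \ref{lemma: polarization}(i), microsheaves on $\fT$ are local systems on $T_c$, that is, $B$-modules.

A character $\rho:\Lambda\to\bQ^\times$ defines a $B$-module $\bQ_\rho$. Put $A=\End(P)$.

\begin{prop}\label{prop: main}
The object $P$ is a compact generator of $\cC$, and the following hold.
\begin{itemize}
\item[(i)] $A$ is bounded below, and $H_jA=0$ for $|j|\gg0$.
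\item[(ii)] $\iota B$ has a finite filtration with $|W|$ graded pieces, all equivalent to the same shift of $P$.
\item[(iii)] $\res P$ is equivalent to a shift of $B$.
\item[(iv)] If $\rho$ has trivial stabilizer in $W$, then $\Hom(\iota\bQ_{w\rho},\iota\bQ_\rho)\neq0$ for every $w\in W$.
\end{itemize}
\end{prop}

\begin{prop}\label{prop: rigid}
Let $Q=\bN^a\times\bZ^b$ be equipped with a homomorphism to an abelian group $\Gamma$. Let $A$ be a $\Gamma$-graded $\bE_1$-ring whose underlying spectrum is a sum of copies of $\bS$, with a graded isomorphism $\bZ[Q]\cong\pi_0A$. Suppose there are a connective $\bE_\infty$-ring $B'$ and an $\bE_1$-map $A\to B'$ that is injective on homotopy groups and sends $Q$ to units. Then the given isomorphism lifts to an equivalence $\bS[Q]\simeq A$ of graded $\bE_1$-rings.
\end{prop}

Both propositions are proved in Section \ref{sec: proofs}. We assume them for the rest of this section.

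\subsection{The endomorphism ring of the generator}

\begin{prop}\label{prop: A}
As a $\bk$-module, $A$ is a sum of copies of $\bk$. After a shift, $\res$ is extension of scalars along an $\bE_1$-map $r:A\to B$. This map makes $B$ a free $A$-module of rank $|W|$, and it identifies $\pi_0A$ with $R^W$.
\end{prop}

\begin{proof}
Shift $\iota$ so that the graded pieces in Proposition \ref{prop: main}(ii) are $P$. The bimodule $M=\res P=\Hom(\iota B,P)$ is then an iterated extension of copies of $A$. Since $H_*M\neq0$, the ring $H_*A$ is nonzero. Let $a\leq0\leq b$ be the lowest and highest degrees in which it is nonzero. The long exact sequences show that $H_aM$ surjects onto $H_aA$ and that $H_bA$ injects into $H_bM$. But $H_*M$ is a copy of $R$ in a single degree. Hence $a=b=0$, $M\simeq B$, and $H_0A$ is free abelian. As $A$ is bounded below, the Hurewicz theorem shows that it is a sum of copies of $\bk$.

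In particular $\pi_{-1}A=0$, so the filtration splits and $\iota B\simeq P^{\oplus|W|}$. The action of $A$ on $M$ gives $r:A\to\End_B(M)=B$, and $B\simeq A^{\oplus|W|}$ as a left $A$-module. The functor $\Hom(P,-)$ identifies $\cC$ with right $A$-modules and $\res$ with $-\otimes_AB$. The ring $A_0=\pi_0A$ is a subring of $R$ over which $R$ is free of rank $|W|$.

Next, $\pi_0\Hom(P,\iota B)=\Hom_{A_0}(R,A_0)$, and $A_0$ acts on this bimodule through $R$. Therefore $\iota\bQ_\rho$ corresponds to a sum of shifts of the one-dimensional $A_0\otimes\bQ$-module given by $\rho|_{A_0}$. Modules supported at different points have no Ext groups between them. So Proposition \ref{prop: main}(iv) gives $\rho|_{A_0}=(w\rho)|_{A_0}$ for a Zariski dense set of $\rho$, and $A_0\subset R^W$.

The field $\Frac R$ has degree $|W|$ over both $\Frac A_0$ and $\Frac R^W$, so these two subfields coincide. By faithful flatness $R\cap\Frac A_0=A_0$. Hence $A_0=R^W$.
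\end{proof}

\subsection{Proof of Theorems \ref{thm: Z} and \ref{thm: S}}
Let $G$ be reductive. As in \cite{J2}, the sector $J_G$ is a Galois cover, with group $\Gamma$, of
\[
J_{\bar G}=J_{G_{\mathrm{ad}}}\times T^*(G/G^{\mathrm{der}}).
\]
On the open cells this is the cover determined by $\Lambda\subset\bar\Lambda$.

Multiplying by the cotangent bundle of a torus of rank $b$ tensors $A$ and $B$ with $\bk[\bZ^b]$. In Floer theory this is the K\"unneth theorem \cite{GPS2}. For microsheaves it holds because they are locally constant along the new factor. So Proposition \ref{prop: A} holds for $\bar G$. We use $P$, $A$, $M$ and $B=\bk[\bar\Lambda]$ for this group.

The lifts $P_\gamma$, $\gamma\in\Gamma$, of $P$ generate the category of the cover, and
\[
A=\bigoplus_{\gamma\in\Gamma}\Hom(P_0,P_\gamma).
\]
In Floer theory this holds because cocores, chords and holomorphic discs lift. For microsheaves it holds because the covering map $\pi$ has a conservative pushforward, with $\pi_!P_0=P$ and $\pi^*\pi_!=\bigoplus_\gamma\gamma^*$. Thus $A$ is a $\Gamma$-graded ring, and the ind-complete category attached to $J_G$ is that of graded $A$-modules.

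In the same way $M$ is a graded bimodule, where $B$ is graded by $\bar\Lambda\to\Gamma$. Since $B$ has a unit in every degree, $M$ is induced from its degree zero part $M_0$. By faithfully flat descent, $\pi_0M_0$ is an invertible $\bZ[\Lambda]$-module, so it is free. We may therefore choose the generator of $M$ in degree zero, and then $r$ respects the gradings. For $\bk=\bZ$ this proves Theorem \ref{thm: Z} over $\bZ$. The case of a general $k$ follows by extension of scalars.

Now let $\bk=\bS$. We have $\bar\Lambda^+=\bN^n\times\bZ^b$. Let $e_i$ be the orbit sum of the $i$-th fundamental coweight. By triangularity for the dominance order,
\[
\bZ[\bar\Lambda]^W=\bZ[\bZ^b][e_1,\dots,e_n].
\]
This gives a graded isomorphism $\bZ[\bar\Lambda^+]\cong\pi_0A$. Put $B'=B[(e_1\cdots e_n)^{-1}]$. The map $\pi_jA\to\pi_jB$ is injective, because $\bZ[\bar\Lambda]^W$ is a direct summand of the abelian group $\bZ[\bar\Lambda]$. The map $\pi_jB\to\pi_jB'$ is injective, because $\pi_j\bS$ is finitely generated and each $e_i$ is nonzero in each of the domains $\bF_p[\bar\Lambda]$. Proposition \ref{prop: rigid} gives a graded equivalence $A\simeq\bS[\bar\Lambda^+]$, which proves Theorem \ref{thm: S}.\qed

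\section{Sheaves of spectra attached to Lagrangians}\label{sec: sheaves}

In this section we convert Lagrangian intersections in $X$ into information about sheaves of spectra. We use the microlocal theory of \cite{KS} with coefficients in a commutative ring spectrum; see \cite{RS,NS,Kuo} for the foundations. We write $\ms$ for the microsupport in the cosphere bundle. Compactly supported contact isotopies act on sheaves and move microsupports accordingly \cite{GKS}. Whenever we move a compact Legendrian, we cut off the isotopy near its trace.

\subsection{An embedding into a cosphere bundle}
We first make two standard deformations of the Weinstein structure. As is required in \cite{NS}, we take $\fL$ to be Whitney stratifiable, which a small perturbation of the attaching maps achieves. This preserves \eqref{eq: skeleton} and Proposition \ref{prop: intersections}(i), with $\chi^{-1}(0)$ replaced by a nearby core that we denote in the same way. The rest of Section \ref{sec: geometry} is carried along by Moser's lemma. Next, without moving $\fL$ or $\Sigma$, we make $Z$ vanish along $\fL$ near the center of the critical handle, and along $\fT$ near $z=1$.

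We then have three disjoint conic charts $T^*(C\times\bR^d)\subset X$. Each carries the standard Liouville form and meets $\fL$ in its zero section. In the first, $C$ is the center of the handle. In the second it is a point of $\fT$, and in the third a $T_c$-orbit in $\fT$. Let $K_C=C\times T_0^*\bR^d$. In the first chart $K_C=\Sigma$. Moving the arc $\gamma$ gives admissible isotopies from $F$ to the second $K_C$, and from $L$ and $L'$ to the third.

For $k\gg0$ put
\[
Y=X\times T^*\bR^k\times\bR,\qquad \fL_Y=\fL\times\bR^k\times\{0\},\qquad V=Y-\fL_Y,
\]
with contact form $\vartheta+p'dq'+dt$. By definition \cite{NS}, $\cC$ is the category of microsheaves on $\fL_Y$. It is computed using any open contact embedding, compatible with the framing, of a neighborhood of a large compact part of $\fL_Y$ into $S^*\bR^N$. It is presentable, and restriction to open subsets preserves limits and colimits.

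Near $C$, the manifold $Y$ is $T^*C\times J^1\bR^e$ with $e=d+k$. We write $dt+\xi\,du$ for the contact form of $J^1\bR^e$. The \emph{Legendre transform} regards $(\xi,t'=t+\xi\cdot u)$ as the base coordinates.

\begin{lemma}\label{lemma: embedding}
There is an open contact embedding $Y\subset S^*\bR^N$, compatible with the framing, with the following properties.
\begin{itemize}
\item[(i)] Let $\Sh^V$ be the category of sheaves on $\bR^N$ whose microsupport misses $V$. The microlocalization functor $\sfm:\Sh^V\to\cC$ is essentially surjective.
\item[(ii)] Near each $C$, the embedding is the Legendre transform followed by the lift of an open embedding $C\times\bR^{e+1}\subset\bR^N$.
\end{itemize}
\end{lemma}

\begin{proof}
Start from an embedding used to define $\cC$. By relative antimicrolocalization \cite[\S7]{NS}, every object of $\cC$ is represented by a sheaf microsupported on a double of a compact truncation of $\fL_Y$. So there is a neighborhood $O$ of the compact set $\Core(X)\times\{0\}$ in which all these sheaves are microsupported on $\fL_Y$.

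The contact vector field $v=Z+\frac12(p'\partial_{p'}+q'\partial_{q'})+t\partial_t$ is complete and preserves $\fL_Y$. Its negative flow contracts $Y$ to $\Core(X)\times\{0\}$. Hence $O$ contains a compact neighborhood $Y_0$ of this set with boundary transverse to $v$. Restriction to the interior $Y_0^\circ$ does not change $\cC$.

The contact Hamiltonian of $v$ vanishes on $\fL_Y$. So any cutoff of it generates a multiple of $v$ along $\fL_Y$, and preserves $\fL_Y$. Such cutoffs identify the shell between any two flow-translates of $\partial Y_0$ with any other such shell, by a map that is a translation near each boundary component. Exhaust $Y$ and $Y_0^\circ$ by translates of $Y_0$, and identify the successive shells. We get a contactomorphism $(Y,\fL_Y)\cong(Y_0^\circ,\fL_Y\cap Y_0^\circ)$, which proves (i).

By Lemma \ref{lemma: polarization}(i), the framing along $C$ is the invariant one. Since $k\gg0$, this framing is induced by an embedding $C\times\bR^{e+1}\subset\bR^N$. The h-principle for subcritical isotropic embeddings \cite{EM} and the isotropic neighborhood theorem give a compactly supported contact isotopy after which (ii) holds. It does not affect (i).
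\end{proof}

The category $\Sh^V$ is closed under limits and colimits. Let $\fW$ be the left adjoint of its inclusion into all sheaves. The functor $\sfm$ preserves limits and colimits, as one checks on microstalks. Let $\sfm^L$ be its left adjoint.

\subsection{Test sheaves}
Write $q=(q_0,q')$ and $p=(p_0,p')$ for coordinates on $T^*\bR^{k+1}$, and put $\alpha=\vartheta+p\,dq$. Let $\tau>0$ be the symplectization coordinate of $Y$. Apply the Liouville flow of $\vartheta+p'dq'$ for time $\log\tau$, and set $q_0=\log\tau$, $p_0=-\tau t$. This identifies the symplectization of $Y$ with
\[
(X\times T^*\bR^{k+1},\ \alpha-dp_0),
\]
and the cone over $\fL_Y$ with $\fL\times\{p=0\}$.

Choose a homogeneous function $H_0\geq0$ on $X$, smooth away from $\Core(X)$, with zero set $\fL$. We take it to be the Euclidean norm of covectors over a large compact set in each of the three charts. Put $h=g(H_0,|p|)$, where $g$ is smooth, positive and homogeneous on the punctured quadrant, with $g(a,b)=a$ for $b\ll a$ and $g(a,b)=b$ for $a\ll b$.

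The Hamiltonian flow $\phi_h$ is complete and preserves $H_0$ and $p$. On $\{h=1\}$ it is the Reeb flow of $\alpha$. Therefore the diffeomorphism $\Psi(v)=\phi_h^{p_0(v)}(v)$ of $\{h=1\}$ satisfies $\Psi^*(\alpha-dp_0)=\alpha$. We use $\Psi$ to identify $V$ with $(\{h=1\},\ker\alpha)$. That is,
\begin{equation}\label{eq: V}
V\cong\big(X\times S^*\bR^{k+1}\big)\ \sqcup\ \big((\partial_\infty X-\partial_\infty\fL)\times\bR^{k+1}\big),
\end{equation}
where the two parts are $\{p\neq0\}$ and $\{p=0\}$.

An admissible Lagrangian $K$ defines a smooth compact Legendrian in $V$:
\[
K^\sharp=\{(y,\ q=-f_K(y)p,\ p): y\in K,\ |p|=1\}\ \sqcup\ (\partial_\infty K\times\{0\}).
\]
A Hamiltonian $H$ that is linear at infinity can be regarded as a contact Hamiltonian on $X\times S^*\bR^{k+1}$. It extends smoothly over $\{p=0\}$, and its flow is $\dot y=X_H$, $\dot q=(H-ZH)p$. Comparing with \eqref{eq: primitive}, we see that this flow carries $K^\sharp$ to $(K^s)^\sharp$.

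For small $\epsilon>0$, let $\beta(\xi)=\epsilon^2(1-|\xi|^2/\epsilon^2)^{3/2}$, and consider the half-open lens
\[
\Delta=\{(\xi,t'):|\xi|<\epsilon,\ -\beta(\xi)\leq t'<\beta(\xi)\}\subset\bR^{e+1}.
\]
The microsupport of the constant sheaf $\bS_\Delta$ is a small Legendrian sphere $S_\Delta\subset J^1\bR^e$.

\begin{lemma}\label{lemma: lens}
$K_C^\sharp$ is Legendrian isotopic in $V$ to $C\times S_\Delta$.
\end{lemma}

\begin{proof}
Consider the projection $(u,\xi,t)\mapsto[\xi:t]\in S^e$ from the complement of the zero section in $J^1\bR^e$. The construction \eqref{eq: V} with $X$ a point identifies this complement with $S^*\bR^{e+1}\cong J^1S^e$, over $S^e$. So its Legendrian sections are $1$-jets of functions, and any two of them are isotopic.

Near the relevant trajectories $h$ depends only on the momenta, so $\Psi$ preserves them. Hence $K_C^\sharp$ is the product of $C$ with a Legendrian section. On $S_\Delta$ we have $t=\pm\epsilon^2(1-r^2)^{1/2}(1+2r^2)$, where $r=|\xi|/\epsilon$. The function $(1-r^2)^{1/2}(1+2r^2)/r$ has negative derivative on $(0,1)$, so $S_\Delta$ is a section too.
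\end{proof}

Let $K$ be given with an admissible isotopy from $K_C$, and let $E$ be a rank one local system on $C$. The \emph{test sheaf} $\cD_K(E)$ is obtained by moving $E\boxtimes\bS_\Delta$ along the resulting Legendrian isotopy in $V$. It has compact support and microsupport $K^\sharp$. We often omit $E$. For $K^s$ we use the isotopy of $K$ followed by the flow. We need three standard facts.

\begin{itemize}
\item[(M1)] Move a test sheaf $\cD$ or an arbitrary sheaf $\cF$ by a contact isotopy. Then $\Hom(\cD,\cF)$ is constant as long as the microsupports are disjoint. Suppose that at one instant they cross cleanly along a compact manifold $C'$, near which both are smooth Legendrians and the contact Hamiltonian is nonzero of constant sign. Then the values before and after are related by a continuation map with cone $\Gamma(C',\mu hom(\cD,\cF))$. On $C'$, $\mu hom$ is the local system of maps between the microstalks, tensored with an invertible local system whose degree is given by the Maslov index. See \cite[\S\S5.4, 7.5]{KS} and \cite{Kuo,KL}.
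\item[(M2)] For each test sheaf $\cD$ there is a compact subset of $Y$ such that $\Hom(\cD,\cF)=0$ whenever $\ms(\cF)$ misses it. For the lens this is noncharacteristic deformation, applied as the lens shrinks. In general, add the trace of the isotopy.
\item[(M3)] $\Hom(\cD,-)$ commutes with a colimit if the microsupports of its terms, and of the colimit, miss $\ms(\cD)$. Indeed, we may move $\cD$ back to the lens. Then $\Hom(\cD,\cF)=\Gamma_c(\cD^\vee\otimes\cF)$ for all such $\cF$ \cite[Proposition 5.4.14]{KS}.
\end{itemize}

The invertible local system in (M1) is constant when the configuration, with its brane structures, is the product of the zero section of $T^*C'$ with a crossing at a point.

\subsection{Cells from intersections}

\begin{lemma}\label{lemma: cells}
\leavevmode
\begin{itemize}
\item[(i)] Up to a fixed shift, $\Hom(\cD_K(E),\cF)\simeq\Hom_C(E,\sfm\cF|_C)$, naturally in $\cF\in\Sh^V$.
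\item[(ii)] Suppose $K$ meets $\fL$ transversely at smooth points. Then the functor $\Hom(\cD_K,-)$ on $\Sh^V$ has a finite filtration whose pieces are the microstalks at the points of $K\cap\fL$. Up to a common constant, the shifts are given by the degrees of these points.
\item[(iii)] Suppose $K_1^\sharp\cap K_2^\sharp=\emptyset$, and $K_1$ meets $K_2$ cleanly. Then $\Hom(\cD_{K_1}(E_1),\cD_{K_2}(E_2))$ is an iterated extension with one term
\[
\Gamma(C',E_1^\vee\otimes E_2\otimes o_{C'})
\]
for each component $C'$ of $K_1\cap K_2$. Here $o_{C'}$ is an invertible local system, and it is constant in the product situation above. Its degree is given by the degree of $C'$, up to an error bounded in terms of $N$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i) and (ii), translate the test sheaf by $-r$ in the coordinate $t$, with $r\in[0,\infty)$. The crossings are those of $K^\sharp$ with the translate of $\fL_Y$ to height $t=r$. They all have the same sign. For $r\gg0$ the Hom vanishes by (M2).

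In (i) we may assume, by (M1), that the test sheaf is $E\boxtimes\bS_\Delta$. There is then one crossing. It is the product of $C$ with the crossing at the top of the lens, and (M1) gives the claim.

In the coordinates \eqref{eq: V}, the translate of $\fL_Y$ to height $r>0$ is
\[
\fL\times\{p=(-1,0),\ q_0=-1-\log r\}.
\]
It meets $K^\sharp$ exactly once for each $y\in K\cap\fL$, namely when $f_K(y)=-1-\log r$. In the contact hyperplane at this crossing, the two tangent planes are the direct sum of the pair $(T_yK,T_y\fL)$ and a standard transverse pair. The standard pair consists of the conormals of a hyperplane and of a sphere tangent to it. As the signed radius of the sphere varies, they stay transverse, so their index does not depend on $y$. Additivity of the Maslov index gives (ii).

For (iii), translate $K_2^\sharp$ by $r\mathbf e$, where $\mathbf e$ is a unit vector in the $q'$-directions. It leaves every compact subset of $Y$, so the Hom vanishes for $r\gg0$. A crossing is a solution of
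\[
y\in K_1\cap K_2,\qquad (f_{K_2}-f_{K_1})(y)\,p=r\mathbf e .
\]
The function $f_{K_2}-f_{K_1}$ is constant on each $C'$. It is nonzero, because $K_1^\sharp$ and $K_2^\sharp$ are disjoint. So each $C'$ gives exactly one crossing, at $r=|f_{K_2}-f_{K_1}|$ and $p=\pm\mathbf e$, and this crossing is clean. A small perturbation separates simultaneous crossings of opposite signs. The additional summand in the contact hyperplane is a pair of conormals of tangent spheres, whose index depends only on the sign. Now apply (M1).
\end{proof}

\subsection{Wrapping}
The next lemma is a form of Kuo's wrapping formula \cite{Kuo}, adapted to the Hamiltonian $H$ of \eqref{eq: normalize}. Let $K_1,K_2\in\{\Sigma,L,L'\}$. Call $s\geq0$ \emph{good} if $K_1^\sharp\cap(K_2^s)^\sharp=\emptyset$. The other values of $s$ are lengths of Reeb chords, so they have measure zero.

\begin{lemma}\label{lemma: wrap}
The spectrum $\Hom(\cD_{K_1},\fW\cD_{K_2})$ is obtained by taking sequential colimits twice, starting from the spectra $\Hom(\cD_{K_1},\cD_{K_2^s})$ with $s$ good. If every $s\geq s_0$ is good, it is equivalent to $\Hom(\cD_{K_1},\cD_{K_2^{s_0}})$.
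\end{lemma}

\begin{proof}
\emph{Step 1. Wrapping inside $J$.}
Let $\partial_\infty J\subset\partial_\infty X$ be the interior of the contact boundary of the sector. Consider the open set
\[
V_0=(X\times S^*\bR^{k+1})\sqcup(\partial_\infty J\times\bR^{k+1})\subset V,
\]
and let $\fW_0$ be the left adjoint to the inclusion of $\Sh^{V_0}$. The isotopy $(K_2^s)^\sharp$ is positive and stays in $V_0$. So we can form $\cD_\infty=\colim_s\cD_{K_2^s}$ along the continuation maps.

Up to shift, $\cD_\infty$ is the $!$-pushforward to $\bR^N$ of the sheaf on $\bR^N\times\bR$ formed by the whole family. By the estimate for nonproper direct images \cite[Theorem 1.16]{GS}, every point of $\ms(\cD_\infty)$ is a limit of points of the $(K_2^s)^\sharp$ at which the contact speed tends to zero. This speed is bounded below on compact subsets of $V_0$, because $H\geq1$ and $H$ is positive and homogeneous at infinity. Hence $\cD_\infty\in\Sh^{V_0}$. By (M1), the map $\cD_{K_2}\to\cD_\infty$ induces an equivalence on maps into any object of $\Sh^{V_0}$. Thus $\cD_\infty=\fW_0\cD_{K_2}$, and (M3) gives
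\begin{equation}\label{eq: colim}
\Hom(\cD_{K_1},\fW_0\cD_{K_2})=\colim_{s\ \text{good}}\Hom(\cD_{K_1},\cD_{K_2^s}).
\end{equation}

\emph{Step 2. Shrinking the complement of $J$.}
The complement of $\partial_\infty J$ is the standard closed neighborhood $\partial_\infty(\fF\times\bC_{\Re z\geq0})$ of the stop $\partial_\infty\fL$. It can be contracted towards the stop by contact isotopies supported in any slightly larger neighborhood. To do so, push its convex boundary inward, and then use the contracting flow of $\pm\Re z\,\Im z$; compare \cite[\S3]{GPS2}.

We obtain Hamiltonian isotopies $\theta_j$ of $X$, linear at infinity, such that the sets $\theta_j(\partial_\infty J)$ increase and exhaust $\partial_\infty X-\partial_\infty\fL$. We may take them to be supported away from $K_1$ and from all $K_2^s$ with $0\leq s\leq s_0$. The corresponding images $V_j$ of $V_0$ increase and exhaust $V$. Therefore $\fW=\colim_j\fW_j$, where $\fW_j$ is the left adjoint for $V_j$.

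Step 1 applies to $V_j$ and the isotopy $\theta_j(K_2^s)$. Since $\theta_j$ is supported away from $K_1$, formula \eqref{eq: colim} holds for every $\fW_j$, with the same right-hand side. A second use of (M3) proves the first claim. If every $s\geq s_0$ is good, then the compatible maps $\cD_{K_2^{s_0}}\to\fW_j\cD_{K_2}$ all induce equivalences on $\Hom(\cD_{K_1},-)$, by (M1). This proves the second claim.
\end{proof}

\section{Proof of the main propositions}\label{sec: proofs}

Let $\cU$ be the tautological rank one local system of $B$-modules on $T_c$. Let $N$ be a $B$-module, viewed as a local system of $\bk$-modules on $T_c$. Poincar\'e duality for the framed manifold $T_c$ gives an equivalence of $B$-modules
\begin{equation}\label{eq: duality}
\Hom_{\mathrm{Loc}(T_c;B)}(\cU,N\otimes_\bk B)\simeq N[-n].
\end{equation}

\subsection{Proof of Proposition \ref{prop: main} for $\bk=\bZ$}
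The proof in \cite[Proposition 3.11]{J1} that $\Sigma$ generates uses only the generation theorem and the wrapping exact triangle of \cite{GPS2}. Both hold over $\bZ$. The same triangle expresses $F=\iota B$ as an iterated cone with one copy of $\Sigma$ for each point of $F\cap\chi^{-1}(0)$, as in \cite[\S6.3]{J1}. So (ii) follows from Proposition \ref{prop: intersections}(i). Part (i) follows from Lemma \ref{lemma: polarization}(iii), since $HW(\Sigma,\Sigma)$ is the direct limit of the groups $HF(\Sigma^s,\Sigma)$.

For (iii), use $R$ as the coefficient ring. By adjunction and \eqref{eq: duality}, the wrapped Floer complex from $(L,\cU)$ to $\Sigma$ is $\res P[-n]$. We compute it by wrapping $\Sigma$ negatively. By Proposition \ref{prop: intersections}(ii), the Floer complex is eventually free of rank one over $R$. The continuation maps are eventually isomorphisms, since no further crossing occurs at infinity. This proves (iii).

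For (iv), use the spectral sequence of the clean intersection $(L')^s\cap L$, as in \cite[Proposition 5.7]{J1}. The orientation local systems are trivial by Lemma \ref{lemma: polarization}(ii). So the component $C_v$ contributes the cohomology of a torus with coefficients in the ratio of the characters $v\rho$ and $w\rho$, where $\rho$ is placed on $L'$ and $w\rho$ on $L$. This is nonzero exactly for $v=w$. Hence $\Hom(\iota\bQ_\rho,\iota\bQ_{w\rho})\neq0$. Replacing $(\rho,w)$ by $(w\rho,w^{-1})$ gives (iv).\qed

\subsection{Proof of Proposition \ref{prop: main} for $\bk=\bS$}\leavevmode

\emph{Step 1. Generation.}
The microstalk preserves colimits, so $P$ is compact. Suppose that a microsheaf has zero microstalk along $\chi^{-1}(0)$. By \eqref{eq: skeleton}, its support lies in $\{\Im z=0,\ \Re z\geq0\}$. By involutivity \cite[\S6.5]{KS}, the support is invariant under the Hamiltonian flow of $\Im z$, which translates $\Re z$. So the support is empty, and $P$ generates.

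\emph{Step 2. Calculations in $\Sh^V$.}
By Lemma \ref{lemma: cells}(i), up to shifts,
\[
\fW\cD_\Sigma=\sfm^LP,\qquad \fW\cD_F=\sfm^L\iota B,\qquad \fW\cD_L(E)=\fW\cD_{L'}(E)=\sfm^L\iota E .
\]
Put $P'=\sfm\,\sfm^LP$. We prove four statements.

(a) \emph{The spectrum $\Hom(P,P')=\Hom(\cD_\Sigma,\fW\cD_\Sigma)$ is bounded below and has bounded homology.} For good $s$, perturb $\Sigma^s$ slightly so that it is transverse to $\Sigma$. By Lemmas \ref{lemma: polarization}(iii) and \ref{lemma: cells}(iii), $\Hom(\cD_\Sigma,\cD_{\Sigma^s})$ is a finite spectrum whose cells lie in a range of dimensions independent of $s$. Now apply Lemma \ref{lemma: wrap}.

(b) \emph{The object $\sfm^L\iota B$ has a filtration with $|W|$ pieces, all equivalent to the same shift of $\sfm^LP$.} This follows from Lemma \ref{lemma: cells}(ii) and Proposition \ref{prop: intersections}(i), since $\chi^{-1}(0)$ is contractible.

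(c) \emph{The module $\res P'$ is a shift of $B$.} Use $B$ as the coefficient ring. By Lemma \ref{lemma: cells}(i) and \eqref{eq: duality}, $\res P'$ is a shift of $\Hom(\cD_L(\cU),\fW\cD_\Sigma\otimes B)$. By \eqref{eq: normalize} and \eqref{eq: primitive}, $f_{\Sigma^s}<f_L$ at the point $\Sigma^s\cap L$ for $s\gg0$. So all large $s$ are good. Lemmas \ref{lemma: wrap} and \ref{lemma: cells}(iii) show that this Hom consists of a single term, which is a shift of $B$.

(d) \emph{If $\rho$ has trivial stabilizer, then $\Hom(\sfm^L\iota\bQ_{w\rho},\sfm^L\iota\bQ_\rho)\neq0$.} Up to shift, this is $\Hom(\cD_L(\bQ_{w\rho}),\fW\cD_{L'}(\bQ_\rho))$. As in (c), all large $s$ are good. By the same two lemmas and Lemma \ref{lemma: polarization}(ii), it is an iterated extension of shifts of
\[
\Gamma\big(T_c,\bQ_{(w\rho)^{-1}\cdot v\rho}\big),\qquad v\in W.
\]
Exactly one of these terms is nonzero.

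\emph{Step 3. The functor $\sfm^L$ is fully faithful.}
By Lemma \ref{lemma: embedding}(i), $P$ lies in the image of $\sfm$. The triangle identity then shows that the unit $P\to P'$ is split injective. Write $P'=P\oplus P''$.

Let $Q$ be a nonzero summand of $P'$. Then $\Hom(P,Q)$ is nonzero by Step 1, and bounded below by (a). Since $Q$ also lies in the image of $\sfm$, statement (b) shows that the spectrum $\res Q$ is an iterated extension of copies of one shift of $\Hom(P,Q)$. Its lowest homotopy group therefore cannot cancel, and $\res Q\neq0$.

By (c), $\res P'$ is nonzero and indecomposable. Hence $P\neq0$ and $P''=0$. So the unit is an equivalence on $P$. Since $P$ generates and $\sfm\,\sfm^L$ preserves colimits, $\sfm^L$ is fully faithful. Statements (a)--(d) now become (i)--(iv).\qed

\subsection{Proof of Proposition \ref{prop: rigid}}
We lift the graded map $\bS[Q]\to\pi_0A$ along the Postnikov tower of $A$. For $j\geq1$, the map $\tau_{\leq j}A\to\tau_{\leq j-1}A$ is a square-zero extension, naturally in $A$ \cite[\S7.4.1]{HA}. The obstruction to lifting a graded $\bE_1$-map $f:\bS[Q]\to\tau_{\leq j-1}A$ lies in the degree zero part of
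\[
\pi_0\Hom_{\bS[Q]\otimes\bS[Q]}\big(\bS[Q],\pi_jA[j+2]\big)=HH^{j+2}(\bZ[Q];\pi_jA).
\]

For a symmetric bimodule $N$, the Koszul complex has zero differential. So $HH^{j+2}(\bZ[Q];N)$ is naturally a sum of $\binom{a+b}{j+2}$ copies of $N$. The bimodule $\pi_jB'$ is symmetric, and so is its submodule $\pi_jA$. Hence the obstruction group injects into $HH^{j+2}(\bZ[Q];\pi_jB')$. By naturality, it suffices to lift the composite $\bS[Q]\to\tau_{\leq j-1}B'$ to $\tau_{\leq j}B'$.

Since $Q$ maps to units, this composite is the same as a pointed map
\[
(S^1)^{a+b}\simeq BQ\longrightarrow BGL_1(\tau_{\leq j-1}B').
\]
Because $B'$ is an $\bE_\infty$-ring, $BGL_1(\tau_{\leq j}B')\to BGL_1(\tau_{\leq j-1}B')$ is a map of infinite loop spaces. It is surjective on homotopy groups. The suspension spectrum of a torus is a wedge of spheres, so every pointed map from a torus lifts along it.

Thus the obstruction vanishes for every choice of $f$. In the limit we obtain a graded $\bE_1$-map $\bS[Q]\to A$. It is an isomorphism on $\pi_0$ between sums of copies of $\bS$, so it is an equivalence.\qed

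\section{Symmetric monoidal structures over the sphere}\label{sec: monoidal}

In this section we prove Theorem \ref{thm: monoidal}. The main step is the following result.

\begin{prop}\label{prop: no lift}
Suppose that the adjoint group $G$ has a simple factor of rank at least $2$. Then there is no map of $\bE_\infty$-rings $f:A\to\bS[\Lambda]$ such that $A$ is a sum of copies of $\bS$ and $\pi_0f$ is an isomorphism onto $\bZ[\Lambda]^W$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm: monoidal}]
Suppose that $\res$ is symmetric monoidal. By Proposition \ref{prop: A}, the unit object corresponds to an $A$-module $N$ with $N\otimes_AB\simeq B$, and $N^{\oplus|W|}\simeq B$ as spectra. So $N$ is connective, with homology in degree zero. By faithfully flat descent, $\pi_0N$ is an invertible module over the polynomial ring $R^W$, so it is free. Hence $N\simeq A$, and the unit object is $P$. The map $r:A\to B$ is then the map between the endomorphism rings of the units, so it is an $\bE_\infty$-map. Proposition \ref{prop: no lift} forces $G=PGL_2$.

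Conversely, let $G=PGL_2$, so that $B=\bS[x^{\pm1}]$ and $W=C_2$. Use the augmentation of $B$ to form the $\bE_\infty$-ring
\[
A'=B^{hC_2}\times_{\bS^{hC_2}}\bS.
\]
The augmentation ideal of $B$ is induced from $\bigoplus_{j>0}\bS\cdot(x^j-1)$. So $A'$ is a sum of copies of $\bS$, with $\pi_0A'=\bZ[x+x^{-1}]$. Both $A$ and $A'$ are then free $\bE_1$-rings on a class mapping to $x+x^{-1}$. Thus $r$ is equivalent, as an $\bE_1$-map, to the $\bE_\infty$-map $A'\to B$.
\end{proof}

\subsection{Some homotopical set-up}
From now on all spectra are completed at $2$. Call a spectrum \emph{free} if it is the completion of a sum of copies of $\bS$. We use the following known facts.

\begin{itemize}
\item[(H1)] If $E$ is free, the map $E\to E^{tC_2}$ for the trivial action is an equivalence. So the Tate-valued Frobenius \cite{NiSc} is a natural endomorphism $\varphi$ of $\bE_\infty$-rings that are free as spectra. It lifts the Frobenius of $\pi_0/2$, and on group rings $\varphi(x^\lambda)=x^{2\lambda}$. See \cite[\S2]{CNY}. We write $\varphi(a)=a^2+2\delta(a)$.
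\item[(H2)] Such a ring with $\pi_0/2$ perfect is a ring of spherical Witt vectors. The space of $\bE_\infty$-maps between two of these is the discrete set of ring maps on $\pi_0/2$ \cite[Example 5.2.7]{Ell}.
\item[(H3)] We have $\pi_0\bS^{BC_2}=\bZ_2\oplus\bZ_2u$, where $u=[C_2]-2$ and $[C_2]$ is the transfer of $1$ \cite{Lin}. The class $u$ maps to $-2$ in $\pi_0\bS^{tC_2}$. Its restriction to $S^1\subset BC_2$ is the generator $\eta$ of $\pi_1\bS=\bZ/2$, since a transposition is odd.
\item[(H4)] For any $\bE_\infty$-ring $E$, $\pi_0(KO\otimes E)$ is naturally a $\delta$-ring, and $\delta(x^\lambda)=0$ for group rings \cite{Hop}.
\end{itemize}

The unit $\bS\to KO$ is an isomorphism on $\pi_0$ and $\pi_1$. So (H4) gives a natural $\delta$-structure on $\pi_0E$ whenever $E$ is a completed sum of spheres of dimensions $0$ and $-1$.

\subsection{Proof of Proposition \ref{prop: no lift}}
Suppose that $f$ exists. The Cartan matrix has an entry $-1$, so there is a simple root $\alpha$ with $\alpha^\vee\notin2\Lambda$. Let $C_2$ act through the reflection $s=s_\alpha$. Put
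\[
\Lambda_\infty=\Lambda[\tfrac12],\quad B=\bS[\Lambda],\quad B_\infty=\bS[\Lambda_\infty],\quad \sfR_j=\bF_2[2^{-j}\Lambda],\quad \sfR_\infty=\bF_2[\Lambda_\infty].
\]
The operations $\delta$ of (H1) and (H4) agree on $\pi_0B$, and hence on its subring $\pi_0A$.

\emph{Step 1. Construction of a derivation.}
The Frobenius of $B_\infty$ is invertible. So $A\to B_\infty$ factors through $A_\infty=\colim_\varphi A$. By (H2), the space of maps $A_\infty\to B_\infty$ is discrete, and our map is fixed by $s$. It therefore lifts to homotopy fixed points, and we get an $\bE_\infty$-map
\[
\tilde f:A\longrightarrow B_\infty^{hC_2}.
\]
Restriction along $S^1\subset BC_2$ gives a homotopy between $f$ and $sf$ in $B_\infty$. In other words, it gives an $\bE_\infty$-map from $A$ to $E=B\times_{B_\infty}B$.

To describe $\pi_0E$, consider $E'=B\times_{B_\infty}B_\infty^{S^1}$. Its $\pi_0$ is the $\delta$-subring
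\[
\pi_0B\oplus\eta\sfR_\infty\subset\pi_0B_\infty^{S^1}.
\]
Here $\eta^2=0$, and $\delta(\eta)=\varepsilon\eta$ for some $\varepsilon\in\bF_2$, because $\eta$ generates the kernel of $\pi_0\bS^{S^1}\to\pi_0\bS$. The $\delta$-ring identities give
\[
\delta(a+\eta b)=\delta(a)+\eta(ab+\varepsilon b^2).
\]
The natural map $E'\to E$ identifies $\pi_0E$ with the quotient $\pi_0B\oplus\eta(\sfR_\infty/\sfR_0)$. So the map $\pi_0A\to\pi_0E$ has the form $a\mapsto a+\eta Da$. Here $D:\pi_0A\to\sfR_\infty/\sfR_0$ is a derivation satisfying
\begin{equation}\label{eq: D}
D(\delta a)+a\,Da=\varepsilon(Da)^2.
\end{equation}

\emph{Step 2. The derivation is zero.}
The derivation factors through the finitely generated ring $\pi_0A/2=\sfR_0^W$. So it takes values in $\sfR_j/\sfR_0$ for some $j$, which we take to be minimal. Suppose that $j\geq1$, and reduce modulo $\sfR_{j-1}$. This kills the right-hand side of \eqref{eq: D}. The $\sfR_0$-module $\sfR_j/\sfR_{j-1}$ is free. Taking a component, we get a nonzero derivation $\partial:\sfR_0^W\to\sfR_0$ with
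\[
\partial(\delta a)+a\,\partial a=0\qquad(a\in R^W).
\]

The extension $\Frac\sfR_0/\Frac\sfR_0^W$ is Galois, so it is separable. Hence $\partial$ extends to a derivation $\sum_ic_i\partial_i$ of $\Frac\sfR_0$, where the $\partial_i=x_i\,\partial/\partial x_i$ are the logarithmic derivatives for a basis of $\Lambda$. Differentiating $\varphi(a)=a^2+2\delta(a)$ over $\bZ$ gives $\partial_i(\delta a)+a\,\partial_ia=\varphi(\partial_ia)$. Therefore
\[
\sum_ic_i(\partial_ie_l)^2=0\qquad(l=1,\dots,n),
\]
where the $e_l$ are the fundamental orbit sums. By separability, the matrix $(\partial_ie_l)$ is invertible over $\Frac\sfR_0$. So is its image under Frobenius. Thus all $c_i$ vanish, which is a contradiction. We conclude that $D=0$.

\emph{Step 3. The derivation is nonzero.}
Let $\Lambda_\infty^s$ be the subgroup fixed by $s$. The cofiber of $\bS[\Lambda_\infty^s]\to B_\infty$ is induced from the trivial group. So (H1) gives an equivalence $B_\infty^{tC_2}\simeq\bS[\Lambda_\infty^s]$ of $\bE_\infty$-rings. Thus $\tilde f$ induces a map of $\delta$-rings $\tau:\pi_0A\to\pi_0\bS[\Lambda_\infty^s]$.

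For $\mu\in\Lambda_\infty^s$, the coefficient of $x^\mu$ is an equivariant map $B_\infty\to\bS$. If $a=\sum a_\lambda x^\lambda$, this map sends $\tilde f(a)$ to an element $a_\mu+c_\mu(a)u$ of $\pi_0\bS^{BC_2}$. Put
\[
\pi(a)=\sum_{\mu\in\Lambda_\infty^s}a_\mu x^\mu,\qquad c(a)=\sum_{\mu\in\Lambda_\infty^s}c_\mu(a)x^\mu .
\]
Fact (H3) has two consequences. First, $\tau(a)=\pi(a)-2c(a)$. Second, if $\mu\notin\Lambda$, then the coefficient map factors through $B_\infty/B$, and the coefficient of $x^\mu$ in $Da$ is $c_\mu(a)$ modulo $2$.

Reduce the identity $\tau(\delta a)=\delta(\tau a)$ modulo $2$. Since $\pi$ commutes with $\varphi$, we obtain
\begin{equation}\label{eq: c}
c(a)^2\equiv\pi(\delta a)-\delta(\pi a)=\tfrac12\big(\pi(a)^2-\pi(a^2)\big)\pmod 2 .
\end{equation}

Let $\rho^\vee$ be the sum of the fundamental coweights, and take $a=\sum_{\lambda\in W\rho^\vee}x^\lambda$. Then $\pi(a)=0$. Moreover, $\frac12\pi(a^2)$ is the sum of the $x^{\lambda+\lambda'}$ over pairs in the orbit with $\langle\alpha,\lambda\rangle=-\langle\alpha,\lambda'\rangle>0$. The involution $(\lambda,\lambda')\mapsto(s\lambda',s\lambda)$ preserves $\lambda+\lambda'$. So modulo $2$ only the pairs with $\lambda'=s\lambda$ contribute. By \eqref{eq: c},
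\[
c(a)\equiv\sum_{\lambda\in W\rho^\vee,\ \langle\alpha,\lambda\rangle>0}x^{(\lambda+s\lambda)/2}\pmod2 .
\]
These monomials are distinct, because the orbit lies on a sphere and an open hemisphere projects injectively to the wall of $s$. The term $\lambda=\rho^\vee$ has exponent $\rho^\vee-\frac12\alpha^\vee$, which is not in $\Lambda$. Hence $Da\neq0$, contradicting Step 2.\qed

\begin{thebibliography}{GPS3}

\bibitem[CNY]{CNY} S. Carmeli, T. Nikolaus and A. Yuan, \emph{Maps between spherical group rings}, arXiv:2405.06448.

\bibitem[EM]{EM} Y. Eliashberg and N. Mishachev, \emph{Introduction to the h-principle}, Grad. Stud. Math. 48, AMS, 2002.

\bibitem[GPS1]{GPS1} S. Ganatra, J. Pardon and V. Shende, \emph{Covariantly functorial wrapped Floer theory on Liouville sectors}, Publ. Math. IH\'ES 131 (2020).

\bibitem[GPS2]{GPS2} S. Ganatra, J. Pardon and V. Shende, \emph{Sectorial descent for wrapped Fukaya categories}, J. Amer. Math. Soc. 37 (2024).

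\bibitem[GPS3]{GPS3} S. Ganatra, J. Pardon and V. Shende, \emph{Microlocal Morse theory of wrapped Fukaya categories}, Ann. of Math. 199 (2024).

\bibitem[GKS]{GKS} S. Guillermou, M. Kashiwara and P. Schapira, \emph{Sheaf quantization of Hamiltonian isotopies and applications to nondisplaceability problems}, Duke Math. J. 161 (2012).

\bibitem[GS]{GS} S. Guillermou and P. Schapira, \emph{Microlocal theory of sheaves and Tamarkin's non displaceability theorem}, arXiv:1106.1576.

\bibitem[Hop]{Hop} M. Hopkins, \emph{$K(1)$-local $E_\infty$-ring spectra}, in Topological modular forms, Math. Surveys Monogr. 201, AMS, 2014.

\bibitem[J1]{J1} X. Jin, \emph{Homological mirror symmetry for the universal centralizers I: The adjoint group case}, arXiv:2107.13395.

\bibitem[J2]{J2} X. Jin, \emph{Homological mirror symmetry for the universal centralizers}, arXiv:2206.09035.

\bibitem[JY]{JY} X. Jin and Z. Yun, \emph{Mirror symmetry of the affine Toda systems}, arXiv:2605.21159.

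\bibitem[KS]{KS} M. Kashiwara and P. Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

\bibitem[Kuo]{Kuo} C. Kuo, \emph{Wrapped sheaves}, arXiv:2102.06791.

\bibitem[KL]{KL} C. Kuo and W. Li, \emph{Spherical adjunction and Serre functor from microlocalization}, arXiv:2210.06643.

\bibitem[Lin]{Lin} W.-H. Lin, \emph{On conjectures of Mahowald, Segal and Sullivan}, Math. Proc. Cambridge Philos. Soc. 87 (1980).

\bibitem[Lu1]{HA} J. Lurie, \emph{Higher algebra}, 2017.

\bibitem[Lu2]{Ell} J. Lurie, \emph{Elliptic cohomology II: Orientations}, 2018.

\bibitem[NS]{NS} D. Nadler and V. Shende, \emph{Sheaf quantization in Weinstein symplectic manifolds}, arXiv:2007.10154.

\bibitem[NiSc]{NiSc} T. Nikolaus and P. Scholze, \emph{On topological cyclic homology}, Acta Math. 221 (2018).

\bibitem[RS]{RS} M. Robalo and P. Schapira, \emph{A lemma for microlocal sheaf theory in the $\infty$-categorical setting}, Publ. Res. Inst. Math. Sci. 54 (2018).

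\bibitem[Sz]{Sz} R. Szafarczyk, \emph{An obstruction to lifting schemes to spectral schemes}, arXiv:2607.11853.

\bibitem[Wa]{Wa} F. Wagner, \emph{$q$-de Rham cohomology and topological Hochschild homology over ku}, arXiv:2510.06057.

\end{thebibliography}

\end{document}
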